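\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title{On the upper tail of subgraph counts in random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

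\begin{abstract}
Let $X$ be the number of copies, or of induced copies, of a fixed connected graph in a random geometric graph whose radius tends to zero. We find the asymptotics of $\log\prob{X\ge(1+\eps)\E X}$ for every $\eps>0$ whenever $\E X\to\infty$, extending a theorem of Chatterjee and Harel from edges to all connected graphs and all average degrees. For a Poisson number of vertices we do the same for every diverging deviation of larger order than the standard deviation. We also show that a strongly localised excess of (not necessarily induced) copies comes from one uniformly filled ball.
\end{abstract}
\maketitle

\section{Introduction}
Fix $d\ge1$, a norm on $\R^d$ and a bounded probability density $\rho$ on $\R^d$. The random geometric graph $\G(\cP,r)$ has as its vertices the points of a Poisson process $\cP$ of intensity $n\rho$, two of them being adjacent if their distance is at most $r=r(n)$. Let $X$ be the number of copies in $\G(\cP,r)$ of a fixed connected graph $H$ with $k\ge2$ vertices, and put $\mu:=\E X$ and $\sigma^2:=\Var X$. Our subject is the behaviour, for large $n$, of
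\[
 -\log\prob{X\ge(1+\eps)\mu}
\]
with constant $\eps>0$, and more generally of $-\log\prob{X\ge\mu+x}$. This is the geometric counterpart of the \emph{upper tail problem} for the binomial random graph $\G(n,p)$; see \cite{JR} for the origins of that problem and \cite{HMS,CHMS} for recent progress.

We assume that $r\to0$, but the quantity $\lambda:=nr^d$, which is the order of the average degree, may behave arbitrarily. The typical fluctuations of $X$ are well understood in all of this range \cite[Chapter~3]{Penrose}.

The upper tail was determined for $H=K_2$ by Chatterjee and Harel \cite{CH}. For uniformly distributed points on a torus they proved that
\begin{equation}\label{eq:CH}
 -\log\prob{X\ge(1+\eps)\mu}\sim\left(1-\tfrac a2\right)\sqrt{2\eps\mu}\,\log n\quad\text{if }\mu=n^{a+o(1)},\ 0<a<2,
\end{equation}
and that the excess edges come from a single ball of diameter $r$.

For other graphs, the results known to us do not give the asymptotics. An inequality of Bachmann and Reitzner \cite{BR} bounds the probability in \eqref{eq:CH} by $\exp(-\Omega(\mu^{1/k}))$. Bonnet and Gusakova \cite{BG} obtained concentration bounds whose exponent has the correct order $x^{1/k}\log x$ when the intensity is fixed and $x\to\infty$. Schulte and Th\"ale \cite{ST} used cumulants to prove a Gaussian moderate deviation principle in a range of $x$. Hirsch and Owada \cite{HO} proved large deviation principles for statistics of isolated clusters, to which a dense spot does not contribute.

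In this paper we solve the problem for every connected $H$. The proofs apply to any statistic of the form
\[
 X=\sum_{T\subseteq\cP,\ |T|=k}h(T/r),
\]
where the \emph{kernel} $h:(\R^d)^k\to[0,\infty)$ is bounded, measurable, symmetric, translation invariant, continuous almost everywhere and not almost everywhere zero, and vanishes on sets of diameter greater than a constant $D\ge1$. Examples are the number of copies of $H$, the number of induced copies of $H$ (unless it is almost surely zero), and the number of $(k-1)$-simplices in the \v{C}ech complex.

Two objects attached to $h$ enter the answer. Let $\ex(q)$ be the essential supremum of $\sum_{T\subseteq S,|T|=k}h(T)$ over $q$-point sets $S\subset\R^d$, and let
\[
 \theta:=\lim_{q\to\infty}\ex(q)/q^k\in(0,\infty).
\]
For copies of $H$ we have $\theta=1/|\Aut H|$. For induced copies, $k!\,\theta$ is the inducibility of $H$ among geometric graphs, which we do not attempt to evaluate. Next, with $\Phi(a):=\e^a-1-a$, let
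\[
 \phi_h(\delta):=\sup_{t\ge0}\left(t\delta-\frac{\int\Phi(th(0,z))\,dz}{\int h(0,z)\,dz}\right),
\]
the integrals being over $(\R^d)^{k-1}$. If $h$ takes only the values $0$ and $1$, as for cliques and induced copies, then $\phi_h(\delta)$ is the Poisson rate $\phi(\delta):=(1+\delta)\log(1+\delta)-\delta$.

\begin{theorem}\label{thm:main}
Fix a kernel $h$ and $\eps>0$. If $r\to0$ and $\mu\to\infty$, then
\begin{equation}\label{eq:main}
 -\log\prob{X\ge(1+\eps)\mu}\sim\min_{\delta\in[0,\eps]}\left[\phi_h(\eps-\delta)\mu+\frac dk\left(\frac{\delta\mu}{\theta}\right)^{1/k}\log\frac1r\right].
\end{equation}
The same is true if $\cP$ is replaced by $n$ independent points with density $\rho$.
\end{theorem}

If $\mu/(\log n)^{k/(k-1)}\to c$, the right-hand side of \eqref{eq:main} is asymptotic to
\[
 \begin{cases}
 \phi_h(\eps)\mu&\text{if }c=0,\\[2pt]
 \mu\min_{\delta\in[0,\eps]}\left[\phi_h(\eps-\delta)+\frac1{k-1}(\delta/\theta)^{1/k}c^{1/k-1}\right]&\text{if }c\in(0,\infty),\\[2pt]
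 \frac dk(\eps\mu/\theta)^{1/k}\log\frac1r&\text{if }c=\infty.
 \end{cases}
\]
For $H=K_2$ the last line agrees with \eqref{eq:CH}.

Theorem~\ref{thm:main} follows from a result on arbitrary deviations, which we prove for the Poisson model only. Let $\mu_j:=\E\sum_Th(T/r)^j$ and define
\begin{equation}\label{eq:Lambda}
 \Lambda(t):=\frac{\sigma^2t^2}{2}+\sum_{j\ge3}\frac{\mu_jt^j}{j!},\qquad I(z):=\sup_{t\ge0}\big(tz-\Lambda(t)\big).
\end{equation}
Given a deviation $x=x(n)$, put
\[
 M:=(x/\theta)^{1/k},\qquad L:=\log(\e+M/\lambda).
\]

\begin{theorem}\label{thm:all}
Fix a kernel $h$. If $r\to0$, $x\to\infty$ and $x/\sigma\to\infty$, then
\[
 -\log\prob{X\ge\mu+x}\sim J:=\min_{\delta\in[0,1]}\left[I\big((1-\delta)x\big)+\delta^{1/k}ML\right].
\]
\end{theorem}

\begin{remark}
If $x\ll\sigma^2$, then $I(x)\sim x^2/(2\sigma^2)$. In this case $J\sim x^2/(2\sigma^2)$ if and only if
\[
 \liminf\frac{2\sigma^2ML}{x^2}\ge\max_{\delta\in[0,1]}\delta^{1-1/k}(2-\delta),
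\]
which gives the exact extent of the Gaussian range. For $\lambda\asymp1$ that range ends at $x\asymp(n\log n)^{k/(2k-1)}$. At its end the minimiser jumps from $0$ to $(2k-2)/(2k-1)$.
\end{remark}

When the second term of $J$ dominates by a power of $L$, we obtain one more term of the asymptotics and the shape of the dense spot. Write $|S|$ for the volume of $S\subset\R^d$, let $v$ be the volume of a ball of diameter $1$, and let $\rho^*:=\|\rho\|_\infty$.

\begin{theorem}\label{thm:shape}
Let $X$ count the copies of $H$. In addition to the assumptions of Theorem~\ref{thm:all}, suppose that $M\ge L^5$ and $I(x)\ge ML^6$. Then
\[
 -\log\prob{X\ge\mu+x}=M\log\frac{M}{\rho^*v\lambda}-M+o(M).
\]
Moreover, for every $\delta>0$, with probability tending to $1$ conditionally on $X\ge\mu+x$, there is a ball $B$ of diameter $r$ such that every convex set $S$ of diameter at most $r$ satisfies
\[
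 \left|\frac{\#(\cP\cap S)}{M}-\frac{|S\cap B|}{|B|}\right|\le\delta.
\]
\end{theorem}

The assumptions hold, for example, if $x=\eps\mu$ and $\mu\ge(\log n)^{6k+1}$.

\subsection{Localisation: comparison with binomial random graphs}
A ball of diameter $r$ contains a Poisson number of points with mean $O(\lambda)$. Placing $M\gg\lambda$ points in it costs about $M\log(M/\lambda)$ in the exponent, and creates a clique with about $M^k/|\Aut H|$ copies of $H$. In $\G(n,p)$ one pays for edges, so the cheapest structure to plant depends on $H$ and on $p$. Here one pays for vertices, and for copies of $H$ a clique is always best.

The Poisson regime, on the other hand, is less universal than for strictly balanced graphs in $\G(n,p)$. If $H$ is not complete, a positive fraction of the $k$-sets that carry a copy of $H$ carry several. This is why $\phi_h$ is a compound Poisson rate.

The minimum in \eqref{eq:main} divides the excess between the two mechanisms. A formula of this kind was predicted for regular subgraphs of $\G(n,p)$ in \cite{HMS}, and was proved for stars by Akhmejanova and \v{S}ileikis \cite{AS}. For sums of independent variables with stretched exponential tails, such transitions go back to Nagaev \cite{Nagaev}.

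\subsection{Plan of the proof}
We follow the scheme of \cite{AS}. There the star count is reduced to a sum of independent terms, which are split at a cutoff slightly below the size of the localised structure. The small values are shown to produce exactly the Poisson cost and the large values exactly the localised cost. Negative association then shows that the two costs add up.

Our statistic depends on the positions of the points, and in general it is not a function of independent counts. In Section~\ref{s:reduction} we therefore let the points arrive in random order and write $X-\mu$ as a martingale. We split its increments according to the number of points already present near the new one.

In Section~\ref{s:tail} the small values are treated through their exponential compensator, as in the method of stochastic exponentials \cite{Puhalskii}. The large values are controlled by the number of points that arrive at crowded places. No point contributes to both parts, and this takes over the role of negative association. The theorems are deduced in Sections~\ref{s:proof} and~\ref{s:shape}.

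\section{Preliminaries}
Limits are taken as $n\to\infty$, and we pass to subsequences whenever convenient. The positive constants $c,C$ may change from line to line.

From now on all distances are divided by $r$. Thus $X=\sum_Th(T)$, and the intensity measure $\nu$ of $\cP$ has density $\lambda\rho(r\,\cdot)$. We write
\[
 N:=r^{-d}=n/\lambda\to\infty.
\]
The closed ball of radius $D$ around $y$ is denoted by $B(y)$, and the essential supremum of $h$ by $h_*$.

\subsection{Moments}
For $0\le j\le k$ and a $j$-point set $T$, let
\[
 h_j(T):=\frac1{(k-j)!}\int h(T,\cdot)\,d\nu^{k-j}.
\]
For $j\ge1$ we have $h_j=O(\lambda^{k-j})$, and $h_j$ vanishes on sets of diameter greater than $D$. Since translations are continuous in $L^1$ and $\rho$ is bounded,
\begin{equation}\label{eq:muj}
 \mu_j=\frac1{k!}\int h^j\,d\nu^k\sim\frac{n\lambda^{k-1}}{k!}\int\rho^k\cdot\int h(0,z)^j\,dz .
\end{equation}
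The same holds with $h^j$ replaced by $\ind{h>a}$ for a constant $0<a<h_*$.

The variance is given by (see \cite[Chapter~12]{LP})
\begin{equation}\label{eq:var}
 \sigma^2=\sum_{j=1}^k\frac1{j!}\int h_j^2\,d\nu^j .
\end{equation}
The $j$th term is $O(n\lambda^{2k-1-j})$. The last term equals $\mu_2$, and the first is at least $k^2\mu^2/n$ by the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{eq:orders}
 \frac{d\nu}{dy}\le\rho^*\lambda,\quad \nu(\R^d)\le n,\quad\mu\asymp n\lambda^{k-1},\quad\sigma^2\asymp n\lambda^{k-1}(1+\lambda)^{k-1}.
\end{equation}

\begin{lemma}\label{lem:I}
Let $z>0$.
\begin{enumerate}
\item[(a)] We have $\sigma^2h_*^{-2}\phi(h_*z/\sigma^2)\le I(z)\le z^2/(2\sigma^2)$.
\item[(b)] For $a\in[0,1]$ we have $a^2I(z)\le I(az)\le I(z)$.
\item[(c)] For every $t_0>0$ there is $t\in(0,t_0]$ such that
\[
 \sigma^2t^2\le2\Lambda(t)\le tz\quad\text{and}\quad tz-\Lambda(t)\ge\min\{I(z),t_0z/2\}.
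\]
\end{enumerate}
\end{lemma}
\begin{proof}
As $\mu_j\le h_*^{j-2}\sigma^2$ for $j\ge2$, we have $\sigma^2t^2/2\le\Lambda(t)\le\sigma^2h_*^{-2}\Phi(h_*t)$ for $t\ge0$. This gives (a).

The series \eqref{eq:Lambda} starts with a quadratic term and has nonnegative coefficients. So $\Lambda(at)\le a^2\Lambda(t)$, which gives (b), and $2\Lambda(t)\le t\Lambda'(t)$. For (c), take the smaller of $t_0$ and the positive solution of $\Lambda'(t)=z$.
\end{proof}

\subsection{Tail bounds}
Give each point of $\cP$ an independent uniform \emph{arrival time} in $[0,1]$, and let $\cP_s$ be the set of points that have arrived by time $s$. For a predictable function $f(s,y)$, write $\sum_\cP f$ for the sum of its values over the points and their arrival times, and $\iint f$ for its integral with respect to $ds\,d\nu(y)$. If $f$ is bounded, then (see \cite[Chapter~VIII]{Bremaud})
\begin{equation}\label{eq:exp}
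 \E\exp\Big(\sum_\cP f-\iint(\e^f-1)\Big)=1 .
\end{equation}

We also use an inequality of Wu \cite{Wu}. Let $V$ be a bounded function of a Poisson process of total intensity at most $a$, and suppose that adding a point always changes $V$ by at most $\beta$. Then
\begin{equation}\label{eq:Wu}
 \prob{|V-\E V|>z}\le2\exp\left(-\frac z{2\beta}\log\Big(1+\frac z{a\beta}\Big)\right),\qquad z>0.
\end{equation}

\subsection{A property of the extremal constant}
Averaging over subsets shows that $\ex(q)/\binom qk$ is nonincreasing in $q$, so the limit $\theta$ exists. Since $\nu$ is absolutely continuous, almost surely every $q$-point subset $S$ of $\cP$ satisfies $\sum_{T\subseteq S}h(T)\le\ex(q)$.

\begin{proposition}\label{prop:blowup}
We have $\theta>0$. For every $\delta>0$ there are disjoint balls $B_1,\dots,B_q$ such that, for all $j\ge1$, any set $S$ with at least $j$ points in each ball satisfies $\sum_{T\subseteq S}h(T)\ge(\theta-\delta)(qj)^k$.
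\end{proposition}
\begin{proof}
Let $q\ge k$ and $a<\ex(q)$. Choose $q$ distinct points such that $\sum_Th(T)>a$ and $h$ is continuous at each of their $k$-subsets. If $B_1,\dots,B_q$ are small enough balls around these points, the inequality holds for every set with one point in each ball. Averaging over such sets gives $\sum_{T\subseteq S}h(T)\ge aj^k$.

With $q=k$ this shows that $\theta>0$. For the second claim take $q$ large and $a=(\theta-\delta)q^k$.
\end{proof}

\section{Reduction to a martingale}\label{s:reduction}
Let $Z(s,y)$ be the number of points of $B(y)$ that arrive before time $s$. It is a Poisson variable with mean $O(\lambda)$. Define the predictable function
\[
 g(s,y):=\sum_{j=0}^{k-1}(1-s)^{k-1-j}\sum_{T\subseteq\cP_{s-},\ |T|=j}h_{j+1}(T\cup\{y\}).
\]
It depends only on the points counted by $Z=Z(s,y)$, and
\begin{equation}\label{eq:gbound}
 0\le g\le C\sum_{j=0}^{k-1}\binom Zj\lambda^{k-1-j}\le Cw^{k-1},\qquad\text{where }w:=Z+1+\lambda.
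\end{equation}
Adding a point changes $g$ by $O(w^{k-2})$. The following lemma is the Clark--Ocone formula for $X$.

\begin{lemma}\label{lem:mart}
We have $X-\mu=\sum_\cP g-\iint g$ and $\sigma^2=\iint\E g^2$.
\end{lemma}
\begin{proof}
Let $X_s:=\sum_{j=0}^k(1-s)^{k-j}\sum_{T\subseteq\cP_s,|T|=j}h_j(T)$, so that $X_0=\mu$ and $X_1=X$. When a point $y$ arrives at time $s$, this process jumps by $g(s,y)$. Between arrivals its derivative is $-\int g(s,y)\,d\nu(y)$, because $\int h_{j+1}(T\cup\{y\})\,d\nu(y)=(k-j)h_j(T)$. This proves the first identity. The second is the isometry for compensated Poisson integrals.
\end{proof}

Given a cutoff $R=R(n)$, let $g':=g\ind{Z\le R}$ and $g'':=g\ind{Z>R}$, and put
\[
 Y':=\sum_\cP g'-\iint g',\qquad Y'':=\sum_\cP g''-\iint g''.
\]
Then $X-\mu=Y'+Y''$. A point $y\in\cP$ with arrival time $s$ is \emph{late} if $Z(s,y)>R$, and \emph{early} otherwise. Let $W$ be the number of late points. Let $\cC$ be the set of all $y\in\R^d$ for which $B(y)$ contains more than $R$ points of $\cP$. Finally, let
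\[
 A(t):=\iint\Phi(tg').
\]
The next lemma replaces the negative association lemma of \cite{AS}.

\begin{lemma}\label{lem:NA}
For $t\in\R$ and $u\ge0$,
\[
 \E\exp\big(tY'-A(t)+uW-(\e^u-1)\nu(\cC)\big)\le1,
\]
with equality if $u=0$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:exp} to $f=tg'+u\ind{Z>R}$. The two terms have disjoint supports, so
\[
 \e^f-1=tg'+\Phi(tg')+(\e^u-1)\ind{Z>R}.
\]
It remains to note that $\iint\ind{Z>R}\le\nu(\cC)$.
\end{proof}

\section{Upper tail for the martingale}\label{s:tail}
Throughout this section we assume that $R/(1+\lambda)\to\infty$. Lemmas~\ref{lem:small}--\ref{lem:crowded} use no properties of $\nu$ other than \eqref{eq:orders}.

\subsection{Small values}
We show that the compensator $A(t)$ is very close to the deterministic quantity $\Lambda(t)$, even for a rather high cutoff.

\begin{lemma}\label{lem:small}
Suppose that the real sequence $t=t(n)$ satisfies
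\begin{equation}\label{eq:cutoff}
 |t|R^{k-1}\ll\log(R/\lambda).
\end{equation}
Then for every constant $u\in\R$,
\[
 \log\E\exp\big(u(A(t)-\Lambda(t))\big)=o(\sigma^2t^2).
\]
\end{lemma}
\begin{proof}
We may assume that $\lambda$ has a limit in $[0,\infty]$. Put
\[
 F:=\Phi(tg'),\qquad\zeta:=\e+w/\lambda,\qquad\tau:=|t|\lambda^{k-1}.
\]
All estimates below are uniform in $(s,y)$.

The ratio $w^{k-1}/\log(\e+w/\lambda)$ increases with $w$. So \eqref{eq:cutoff} provides a sequence $\gamma\to0$ such that $|t|w^{k-1}\le\gamma\log\zeta$ whenever $Z\le R$. Taking $Z=0$, we see that $\e^{|t|}=\lambda^{-o(1)}$ if $\lambda\to0$, and that $t,\tau\to0$ otherwise. By \eqref{eq:gbound}, for large $n$,
\begin{equation}\label{eq:key}
 \e^{|tg'|}\le\zeta^{C\gamma}\le\zeta,\qquad\lambda F\le\lambda(tg')^2\e^{2|tg'|}\le C\gamma^2w .
\end{equation}
Here we used $0\le\Phi(a)\le a^2\e^{|a|}$ and $\lambda\zeta\le4w$.

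\emph{The mean.} We first show that
\begin{equation}\label{eq:mean}
 \E A(t)=\Lambda(t)+o(\sigma^2t^2).
\end{equation}
Suppose that $\lambda\not\to0$. Then every moment of $\zeta$ is bounded, and
\[
 \big|F-\tfrac12t^2g^2\big|\le|tg'|^3\e^{|tg'|}+t^2g^2\ind{Z>R}\le C\tau^2\zeta^{3k}(\tau+\lambda/R).
\]
By Lemma~\ref{lem:mart}, $\E A(t)=\sigma^2t^2/2+o(n\tau^2)$. Since $n\tau^2\asymp\sigma^2t^2$, and $\Lambda(t)\sim\sigma^2t^2/2$ for $t\to0$, we obtain \eqref{eq:mean}.

Now suppose that $\lambda\to0$. We split $\E F$ according to the value $j$ of $Z$, which has probability at most $(C\lambda)^j/j!$.
\begin{itemize}
\item If $j\le k-2$, then $g=O(\lambda^{k-1-j})$. These values contribute $O(t^2\lambda^k)$.
\item If $j\ge k$, then $F\le Ct^2j^{2k}(Cj/\lambda)^{C\gamma}$ by \eqref{eq:key}. These values contribute $O(t^2\lambda^{k-1/2})$.
\item If $j=k-1$ and $T$ is the set of points counted by $Z$, then $g=h(T\cup\{y\})+O(\lambda)$. Hence $F=\Phi(th(T\cup\{y\}))+O(t^2\lambda\e^{C|t|})$.
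\end{itemize}
As $\e^{-s\nu(B(y))}=1+O(\lambda)$ and $\e^{C|t|}=\lambda^{-o(1)}$, it follows that
\[
 \E F=\frac{s^{k-1}}{(k-1)!}\int\Phi(th(y,\cdot))\,d\nu^{k-1}+O(t^2\lambda^{k-1/2}).
\]
Integration gives $\E A(t)=\sum_{j\ge2}\mu_jt^j/j!+o(\sigma^2t^2)$. By \eqref{eq:var} we have $\sigma^2-\mu_2=O(n\lambda^k)=o(\sigma^2)$, so \eqref{eq:mean} holds again.

\emph{Reduction to one pair $(s,y)$.} We use a colouring argument as in \cite{Janson}. Partition $\R^d$ into unit cubes. Colour them with a constant number $\chi$ of colours so that the $D$-neighbourhoods of cubes of the same colour are disjoint. Apply H\"older's inequality across the colours and independence within each colour. Then apply the convexity of $V\mapsto\log\E\e^V$ within each cube, whose $\nu$-measure is at most $\rho^*\lambda$. With $C_0:=\chi\rho^*$ we get
\[
 0\le\log\E\e^{u(A(t)-\E A(t))}\le\frac1{C_0\lambda}\iint\log\E\e^{C_0u\lambda(F-\E F)} .
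\]
It therefore suffices to prove, for every constant $u$, that
\begin{equation}\label{eq:onepoint}
 \log\E\e^{u\lambda(F-\E F)}=o(\lambda t^2\sigma^2/n).
\end{equation}

\emph{Bounded $\lambda$.} The left-hand side of \eqref{eq:onepoint} is at most $\E\Phi(u\lambda F)$. By \eqref{eq:key}, we have $\lambda F^2\le C\gamma^2wt^2g^2$, and $|u|\lambda F\le w$ for large $n$. Hence
\[
 \E\Phi(u\lambda F)\le u^2\lambda\,\E\big[\lambda F^2\e^{|u|\lambda F}\big]\le Cu^2\gamma^2\lambda t^2\,\E\big[g^2\e^{2w}\big].
\]
We have $\E[\binom Zj^2\e^{2Z}]=O(\lambda^j)$. So by \eqref{eq:gbound} the last expectation is $O(\lambda^{k-1})=O(\sigma^2/n)$, which proves \eqref{eq:onepoint}.

\emph{Unbounded $\lambda$.} Now $t^2\sigma^2/n\asymp\tau^2$. Fix $\delta\in(0,1)$ and a constant $C_1$ such that $\nu(B(y))\le C_1\lambda$ for all $y$. Let
\[
 \tilde g:=g\cdot\min\big\{1,\big(3-Z/(C_1\lambda)\big)_+\big\}.
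\]
Then $\tilde g=O(\lambda^{k-1})$, and adding a point changes $\tilde g$ by $O(\lambda^{k-2})$. By \eqref{eq:Wu} and Chernoff's bound, the event
\[
 \cB:=\{Z>2C_1\lambda\}\cup\{|\tilde g-\E\tilde g|>\delta\lambda^{k-1}\}
\]
has probability at most $3\e^{-c(\delta)\lambda}$.

Put $f:=\frac12t^2(\E\tilde g)^2=O(\tau^2)$. Outside $\cB$ we have $g'=\tilde g$, and so $|F-f|\le C\delta\tau^2$ for large $n$. By \eqref{eq:key}, the variable $V:=|F-f|\mathbf 1_\cB$ satisfies $V\le C\tau^2\zeta^{2k}$ and $\lambda V\le o(1)w$. Since $\E\e^{o(1)w}=\e^{o(\lambda)}$, H\"older's inequality gives
\[
 \E\e^{|u|\lambda V}-1\le|u|\lambda\,\E\big[V\e^{|u|\lambda V}\big]\le C|u|\lambda\tau^2\,\prob{\cB}^{1/3}\e^{o(\lambda)}=o(\lambda\tau^2).
\]
Thus $\log\E\e^{|u|\lambda|F-f|}\le(C|u|\delta+o(1))\lambda\tau^2$. By Jensen's inequality the same bound holds for $|u|\lambda|\E F-f|$. As $\delta$ is arbitrary, \eqref{eq:onepoint} follows.
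\end{proof}

\subsection{Large values}
Let $X_{\rm late}$ be the sum of $h(T)$ over the $k$-sets $T$ of late points, so that $X_{\rm late}\le\ex(W)$.

\begin{lemma}\label{lem:large}
Every set of diameter at most $D$ contains at most $R+1$ early points, and
\[
 -C\nu(\cC)(W+R)^{k-1}\le Y''\le X_{\rm late}+CRW(W+R)^{k-2}.
\]
\end{lemma}
\begin{proof}
For the first claim, consider the early point of the set that arrives last. It follows that every ball $B(y)$ contains $O(R)$ early points. Since $1+\lambda\le R$, we have $w=O(W+R)$ everywhere. The lower bound now follows from $Y''\ge-\iint g''$ and \eqref{eq:gbound}.

For the upper bound, $Y''$ is at most the sum of $g$ over the late points. Consider a late point $y$. The terms with $j\le k-2$ in the definition of $g$ add up to $O(\lambda w^{k-2})$. The terms with $j=k-1$ in which $T$ contains an early point add up to $O(Rw^{k-2})$. The remaining terms, summed over all late $y$, give $X_{\rm late}$.
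\end{proof}

\begin{lemma}\label{lem:crowded}
Suppose that $\log N=O(\log(R/\lambda))$, and let $K=K(n)\ge1$ be an integer. With probability at least $1-\exp\big(-(1-o(1))KR\log(R/\lambda)\big)$, the set $\cC$ is covered by $K-1$ balls of radius $2D$. In that case $\nu(\cC)\le CK\lambda$.
\end{lemma}
\begin{proof}
If there is no such cover, then $\cC$ contains $K$ points at pairwise distances greater than $2D$. Then $\cP$ contains $K$ disjoint sets of diameter at most $2D$, each of size $j:=\lfloor R\rfloor+1$. The expected number of such families is at most
\[
 \big(n(C\lambda)^{j-1}/j!\big)^K\le\big(N(C\lambda/j)^j\big)^K .
\]
This gives the claimed bound, because $R\to\infty$ and $R/\lambda\to\infty$.
\end{proof}

\subsection{The whole sum}\label{ss:whole}
Let $x$ be as in Theorem~\ref{thm:all}, and put
\[
 b:=\min\{I(x),ML\}.
\]
By Lemma~\ref{lem:I} we have $b\to\infty$ and $b/4\le J\le b$. We call an event \emph{negligible} if its probability is $\e^{-\omega(b)}$. We may assume that one of the following holds:
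\[
 \text{(i)}\ \ I(x)\ll ML,\qquad\qquad\text{(ii)}\ \ ML=O(I(x)).
\]

To choose the cutoff, let
\[
 m:=\max\{M,\lambda N^{1/(2k)}\},\qquad\ell:=\log(m/\lambda)\ge\tfrac1{2k}\log N.
\]
By \eqref{eq:orders} we have $\sigma^2\ge cN\lambda^{2k-1}$. So if $m>M$, then
\[
 \frac{x^2}{\sigma^2}\le\frac{CM(M/\lambda)^{2k-1}}N\le CMN^{-1/(2k)},\qquad\frac{xm^{k-1}}{\sigma^2}\le CN^{-1/(2k)}.
\]
Recall that $b\le I(x)\le x^2/(2\sigma^2)$. The first inequality shows that, for large $n$,
\begin{equation}\label{eq:caseii}
 \text{in case (ii) we have }M=m\ge\lambda N^{1/(2k)}\text{ and }L\sim\ell.
\end{equation}
The second shows that $bm^{k-1}/x=O(\ell)$ if $m>M$. If $m=M$, the same estimate follows from $b\le ML$.

Set $R:=\eta m$, where $\eta\to0$ so slowly that $R\to\infty$, that $\log(1/\eta)\ll\ell$ and, in case (i), that $R\ell\gg b$. Then $\log(R/\lambda)\sim\ell$, so Lemma~\ref{lem:crowded} applies. Every sequence $t=O(b/x)$ satisfies \eqref{eq:cutoff} and $\sigma^2t^2=O(b)$. So Lemma~\ref{lem:small} yields
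\begin{equation}\label{eq:Asmall}
 \log\E\e^{u(A(t)-\Lambda(t))}=o(b)\qquad\text{for }t=O(b/x)\text{ and constant }u.
\end{equation}

\begin{proposition}\label{prop:upper}
For constants $a,a'\ge0$,
\[
 \prob{Y'\ge ax,\ Y''\ge a'x}\le\exp\big(-\min\{I(ax)+(a')^{1/k}ML,\ b\}+o(b)\big),
\]
where a condition is omitted if its constant is zero. Moreover, $Y''\ge-o(x)$ outside a negligible event.
\end{proposition}
\begin{proof}
If $a=0$, let $t=0$. Otherwise choose $t$ by Lemma~\ref{lem:I}(c) with $z=ax$ and $t_0=2b/z$. In both cases $tax-\Lambda(t)\ge\min\{I(ax),b\}$. Since $u$ in \eqref{eq:Asmall} is arbitrary, Markov's inequality shows that $A(t)\le\Lambda(t)+o(b)$ outside a negligible event.

In case (i), Lemma~\ref{lem:crowded} with $K=1$ shows that $\cC$ is empty, and hence $Y''=0$, outside a negligible event. This leaves only $a'=0$, for which we apply Markov's inequality to Lemma~\ref{lem:NA} with $u=0$.

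In case (ii), take $K:=\lceil\eta^{-2}\rceil=\e^{o(L)}$ and $u:=\log(M/(K\lambda))\sim L$. Since $KR\ell\gg b$, Lemma~\ref{lem:crowded} gives $\nu(\cC)\le CK\lambda$ outside a negligible event. Then $\e^u\nu(\cC)=O(M)=o(b)$. By Lemma~\ref{lem:NA}, uniformly in $j\ge0$,
\begin{equation}\label{eq:joint}
 \prob{Y'\ge ax,\ W\ge j}\le\exp\big(-\min\{I(ax),b\}-uj+o(b)\big)+\e^{-\omega(b)}.
\end{equation}
We have $R\ll M$ and $M\to\infty$. So if $a'>0$ and $Y''\ge a'x$, then Lemma~\ref{lem:large} forces $W\ge((a')^{1/k}-o(1))M$. This proves the first claim.

By \eqref{eq:joint} with $a=0$, the event $W\ge KM$ is negligible. Outside negligible events, Lemma~\ref{lem:large} therefore gives $Y''\ge-CK^k\lambda M^{k-1}=-o(x)$.
\end{proof}

For the lower bound we have to reserve some space for the dense spot. Let $U=U(n)$ be empty or a ball of constant radius. Let $X_U$ be the sum of $h(T)$ over the $k$-subsets of $\cP\setminus U$, and let $\mu_U:=\E X_U$. Then $\mu_U=\mu-O(\lambda^k)$ and $\Var X_U\le\sigma^2$.

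\begin{proposition}\label{prop:lower}
If $I(x)=O(ML)$, then for every constant $a>0$,
\[
 \prob{X_U\ge\mu_U+ax}\ge\exp\big(-I(ax)-o(b)\big).
\]
\end{proposition}
\begin{proof}
Here $b\asymp I(x)$. We distinguish two cases.

\emph{Suppose that $x=O(\sigma^2)$.} Then $b\asymp x^2/\sigma^2$ and $b/x=O(1)$. By \eqref{eq:var}, deleting $U$ changes $\sigma^2$ by $O(\sigma^2/N)$, and it changes $\mu_j$ by $O(h_*^j\sigma^2/N)$. So it preserves \eqref{eq:orders}, and it changes $\Lambda(t)$ by $o(b)$ for $t=O(b/x)$. The estimates of this section thus hold for $\cP\setminus U$ as well, and we may take $U=\emptyset$.

The entire functions $\alpha\mapsto\Lambda(\alpha b/x)/b$ are locally uniformly bounded, and they are at least $c\alpha^2$ for $\alpha\ge0$. Along a subsequence they converge locally uniformly to an entire function $\Lambda_\infty$. On $[0,\infty)$ its Legendre transform is continuous and equals $\Lambda_\infty^*(a)=\lim I(ax)/b$.

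Fix $\alpha\in\R$ and conjugate exponents $p,p'>1$, and let $t=\alpha b/x$. By H\"older's inequality, Lemma~\ref{lem:NA} with $u=0$, and \eqref{eq:Asmall},
\begin{align*}
 \E\e^{tY'}&\le\big(\E\e^{p'A(pt)/p}\big)^{1/p'}=\e^{\Lambda(pt)/p+o(b)},\\
 1=\E\e^{tY'/p-A(t/p)}&\le\big(\E\e^{tY'}\big)^{1/p}\e^{-\Lambda(t/p)+o(b)}.
\end{align*}
Letting $p\downarrow1$, we obtain $b^{-1}\log\E\e^{\alpha bY'/x}\to\Lambda_\infty(\alpha)$. By the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ}, for every $a'>a$,
\[
 \prob{Y'>a'x}\ge\exp\big(-\Lambda_\infty^*(a')b-o(b)\big).
\]
Combine this with the last claim of Proposition~\ref{prop:upper}, and let $a'\downarrow a$.

\emph{Suppose that $x\gg\sigma^2$.} By Lemma~\ref{lem:I}(a), $x\ll I(x)=O(ML)$, that is, $M^{k-1}\ll\log(\e+M/\lambda)$. This forces $\lambda\to0$ and $M=O(\log(1/\lambda))$. Hence $\sigma^2\asymp\mu$ and $\mu\ll x\ll N$. The same lemma now gives
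\begin{equation}\label{eq:Ibig}
 I(ax)\ge(1-o(1))\frac{ax}{h_*}\log\frac x\mu .
\end{equation}

Fix a small $\delta>0$, and call a $k$-set $T$ \emph{rich} if $h(T)>h_*-\delta$. By the remark after \eqref{eq:muj}, the expected number of rich sets in $\cP\setminus U$ is of order $\mu$. Averaging over shifts, we find a grid of cubes of large constant side such that at least half of this expectation comes from sets lying inside one cube. Let $p_i$ be the probability that the $i$th cube contains a rich subset of $\cP\setminus U$. Since $\lambda\to0$, we have $\sum_ip_i\ge c\mu$ and $p_i=O(\lambda^k)=O(\mu/N)$.

Let $j:=\lceil(\mu+ax)/(h_*-\delta)\rceil$, so that $\mu\ll j\ll N$. We can greedily form $j$ disjoint groups of cubes, each with $\sum p_i\ge c\mu/(2j)$. The groups are independent, so with probability at least $(c\mu/(4j))^j$ each of them contains a rich set. In that event $X_U\ge\mu+ax$. Comparing with \eqref{eq:Ibig} and letting $\delta\to0$ finishes the proof.
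\end{proof}

\section{Proofs of Theorems~\ref{thm:all} and~\ref{thm:main}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We keep the notation of Section~\ref{ss:whole}.

\emph{Upper bound.} Fix an integer $q\ge2$ and put $\kappa:=1-1/q$. If $Y'+Y''\ge x$, then for some $i\in\{0,\dots,q-1\}$ we have
\[
 Y'\ge ix/q\quad\text{and}\quad Y''\ge(q-1-i)x/q,
\]
where again a condition with constant zero is omitted. Writing $\delta:=1-i/(q-1)$, the two constants are $\kappa(1-\delta)$ and $\kappa\delta$. By Lemma~\ref{lem:I}(b),
\[
 I\big(\kappa(1-\delta)x\big)+(\kappa\delta)^{1/k}ML\ge\kappa^2J.
\]
So Proposition~\ref{prop:upper} and a union bound give $\prob{X\ge\mu+x}\le\exp(-\kappa^2J+o(b))$. Now let $q\to\infty$.

\emph{Lower bound.} In case (i), Lemma~\ref{lem:I}(b) gives $J\sim I(x)$, and Proposition~\ref{prop:lower} with $U=\emptyset$ and $a=1$ applies.

In case (ii) we have $b\asymp ML$. By \eqref{eq:caseii}, also $\lambda\ll M$ and $L\to\infty$. We may assume that a minimiser in the definition of $J$ converges to some $\delta_*\in[0,1]$. Fix a small $\xi>0$.

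By Proposition~\ref{prop:blowup}, there are fixed disjoint balls $B_1,\dots,B_q$ and an integer $j\asymp M$ with $qj\le(\delta_*+2\xi)^{1/k}M$ such that $j$ points in each ball contribute at least $(\delta_*+\xi)x$ to $X$. Translate the balls by $y_0/r$, where $y_0$ is a Lebesgue point of $\rho$ with $\rho(y_0)>0$. Then $\nu(B_i)\asymp\lambda$, so the probability that each ball contains $j$ points is at least
\[
 \big(\e^{-C\lambda}(c\lambda/j)^j\big)^q\ge\exp\big(-(\delta_*+2\xi)^{1/k}ML-o(b)\big).
\]
Let $U$ be a ball of constant radius containing $B_1,\dots,B_q$. Then $X_U$ is independent of the event just considered, and $\mu_U=\mu-o(x)$. Since $h\ge0$, it remains to bound from below the probability that $X_U\ge\mu_U+(1-\delta_*-\xi/2)x$.

If $\delta_*=1$, this probability tends to $1$ by Chebyshev's inequality. If $\delta_*<1$, then $J\le b$ and Lemma~\ref{lem:I}(b) imply that $I(x)=O(ML)$. By Proposition~\ref{prop:lower}, the probability is then at least $\exp(-I((1-\delta_*)x)-o(b))$. In both cases
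\[
 -\log\prob{X\ge\mu+x}\le J+O(\xi^{1/k}b)+o(b),
\]
and we let $\xi\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $x=\eps\mu$. By \eqref{eq:orders} and Lemma~\ref{lem:I}(a),
\[
 I(x)\asymp x^2/\sigma^2\asymp\min\{\mu,n\}\to\infty,\qquad M\asymp\lambda N^{1/k}.
\]
So Theorem~\ref{thm:all} applies, with $L\sim\frac dk\log\frac1r$ and $ML\ll\lambda N=n$.

If $ML\ll\mu$, then both $J$ and the right-hand side of \eqref{eq:main} are asymptotic to $ML$. If $\mu=O(ML)$, then $\mu\ll n$, so $\lambda\to0$ and $\sigma^2\sim\mu_2$. By \eqref{eq:muj} we then have $I(\delta\mu)=\phi_h(\delta)\mu+o(\mu)$ uniformly in $\delta\in[0,\eps]$, while $J\asymp\mu$. In both cases \eqref{eq:main} follows.

Now consider $n$ independent points. The mean of the statistic is asymptotic to that in the Poisson model. Fix a small $\xi>0$. We can couple the points with Poisson processes of intensities $(1\pm\xi)n\rho$ so that, with probability $1-\e^{-\Omega(n)}$, they contain the first process and are contained in the second. The statistic is increasing in the point set, and its means for the two processes are $(1\pm\xi)^k\mu$ up to a factor $1+o(1)$.

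The exponent in \eqref{eq:main} is $o(n)$, so the failure of the coupling can be ignored. As in Lemma~\ref{lem:I}(b), we have $a^2\phi_h(\delta)\le\phi_h(a\delta)\le\phi_h(\delta)$ for $a\in[0,1]$. So multiplying $\mu$ and $\eps$ by $1+O(\xi)$ changes that exponent by a factor $1+O(\xi)$. Let $\xi\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:shape}}\label{s:shape}
The assumptions put us in case (ii). By \eqref{eq:caseii}, we have $\log N=O(L)$, $L\to\infty$ and $L=\log(M/\lambda)+o(1)$. In particular $\log n=\log\lambda+\log N=o(M)$. Recall that $\theta=1/|\Aut H|$.

\emph{Lower bound.} Fix a small $\delta>0$ and a Lebesgue point $y_0$ with $\rho(y_0)>\rho^*-\delta$. The ball $U$ of diameter $1$ centred at $y_0/r$ has $\nu(U)\ge(\rho^*-\delta)v\lambda$ for large $n$. If it contains $j:=\lceil M(1+L^{-3/2})\rceil$ points, they span at least $\theta(j-k)^k\ge x(1+L^{-3/2})$ copies of $H$.

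We have $\lambda^k=O(x\e^{-kL})$ and $\sigma\le xL^{-3}$, so $X_U\ge\mu-xL^{-3/2}$ with probability tending to $1$. Therefore
\[
 \prob{X\ge\mu+x}\ge(1-o(1))\e^{-\nu(U)}\frac{\nu(U)^j}{j!}\ge\exp\Big(-M\log\frac M{\e(\rho^*-\delta)v\lambda}-o(M)\Big).
\]
Letting $\delta\to0$ gives the required bound. In particular, events of probability $\exp(-ML-\omega(M))$ may be discarded from now on.

\emph{Locating the excess.} We use the cutoff $R:=M/L^4\ge L$, for which $\log(R/\lambda)\sim L$. By Lemma~\ref{lem:crowded} with $K:=\lceil L^5\rceil$, we may assume that $\nu(\cC)\le CK\lambda$. Apply Lemma~\ref{lem:NA} with $t=0$ and $u=\log(M/(K\lambda))=L-O(\log L)$. It shows that we may also assume
\begin{equation}\label{eq:Wupper}
 W\le M(1+L^{-3/4}).
\end{equation}

Next, choose $t$ by Lemma~\ref{lem:I}(c) with $z:=x/L^2$ and $t_0:=ML^4/x$. Then $tR^{k-1}=O(1)$, so \eqref{eq:cutoff} holds. Since $I(z)\ge I(x)/L^4\ge ML^2$, we have $tz\ge ML^2/2$. By Lemmas~\ref{lem:NA} and~\ref{lem:small},
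\[
 \prob{Y'\ge z}\le\e^{-tz/4}+\prob{A(t)>\Lambda(t)+tz/4}\le\e^{-cML^2}.
\]
So on the event $X\ge\mu+x$ we may assume that $Y''\ge x-z$. Lemma~\ref{lem:large} and \eqref{eq:Wupper} then give
\begin{equation}\label{eq:late}
 X_{\rm late}\ge x\big(1-O(L^{-2})\big).
\end{equation}

Let $\beta$ be the proportion of the $W^2$ ordered pairs of late points that are at distance greater than $1$. Considering the image of one edge of $H$, we get $X_{\rm late}\le\theta W^k(1-\beta)$. Hence $\beta=O(L^{-3/4})$ by \eqref{eq:Wupper} and \eqref{eq:late}. By averaging, there is a late point $y$ such that all but $\beta W$ late points are within distance $1$ of $y$.

Let $V$ be the closed ball of radius $D+1$ around the origin. A copy of $H$ on late points that is not contained in $y+V$ uses only the $\beta W$ exceptional points. There are at most $\theta(\beta W)^k=O(xL^{-3/2})$ such copies. So by \eqref{eq:late}, the ball $y+V$ contains at least $M(1-O(L^{-3/2}))$ late points. It also contains $O(R)$ early points.

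Let $j$ be the number of points of $\cP\setminus\{y\}$ in $y+V$, and let $\pi$ be their empirical distribution, translated to $V$. We have shown that
\begin{equation}\label{eq:profile}
 M-O(ML^{-3/2})\le j\le M+o(M)\quad\text{and}\quad\pi\in\cF_{o(1)},
\end{equation}
and that only $o(M)$ late points lie outside $y+V$. Here $\cF_\delta$ denotes the set of probability measures on $V$ under which two independent points are at distance greater than $1$ with probability at most $\delta$. This set is weakly closed.

\emph{The cost of a profile.} Let $\Ent(\pi):=\int f\log f$ if $\pi$ has density $f$, and $\Ent(\pi):=\infty$ if it has none. This function is lower semicontinuous on the compact space of probability measures on $V$. Let $\cF$ be a closed set of such measures, and let $a<\inf_{\cF\cap\cF_0}\Ent$. By compactness, $a<\inf_{\cF\cap\cF_\delta}\Ent$ for some $\delta>0$.

By Sanov's theorem \cite[Theorem~6.2.10]{DZ}, for large $j$, the $j$-tuples in $V^j$ whose empirical distribution lies in $\cF\cap\cF_\delta$ have volume at most $\e^{-aj}$. We sum over $y\in\cP$ by the Mecke formula and use that $\nu$ has density at most $\rho^*\lambda$. The probability that some $y$ satisfies \eqref{eq:profile} with $\pi\in\cF$ is then at most
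\begin{equation}\label{eq:sanov}
 n\sum_j\frac{(\rho^*\lambda)^j}{j!}\e^{-aj}\le\exp\Big(-M\log\frac M{\e\rho^*\lambda}-aM+o(M)\Big),
\end{equation}
the sum being over the range in \eqref{eq:profile}.

It remains to minimise $\Ent$ over $\cF_0$. As in \cite{CH}, this is an isodiametric problem. The support $S$ of a measure $\pi\in\cF_0$ has diameter at most $1$, so $S-S$ lies in the ball of radius $1$ around the origin. The Brunn--Minkowski inequality gives $2^d|S|\le|S-S|\le2^dv$. By its equality case (see \cite{Gardner}), $|S|=v$ only if $S$ is a ball of diameter $1$. Jensen's inequality now gives
\[
 \Ent(\pi)\ge-\log|S|\ge-\log v,
\]
with equality only if $\pi$ is uniform on such a ball. Applying \eqref{eq:sanov} to the set of all measures, with $a\uparrow-\log v$, proves the first claim of the theorem.

For the second claim, recall that weak convergence to an absolutely continuous measure is uniform over convex sets \cite{Rao}. So the uniform distributions on balls of diameter $1$ in $V$ have an open neighbourhood $\cN$ in which every measure agrees with one of them, up to $\delta/2$, on all convex sets. If $\cF$ is the complement of $\cN$, then \eqref{eq:sanov} holds with some $a>-\log v$. Comparing with the lower bound, we see that $\pi\in\cN$ with conditional probability tending to $1$.

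Finally, $j\sim M$, and a set of diameter at most $1$ contains only $o(M)$ points outside $y+V$: there are $o(M)$ late ones and at most $R+1$ early ones. This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AS} M.~Akhmejanova and M.~\v{S}ileikis, \emph{On the upper tail of star counts in random graphs}, preprint, arXiv:2501.03404.

\bibitem{BR} S.~Bachmann and M.~Reitzner, \emph{Concentration for Poisson $U$-statistics: subgraph counts in random geometric graphs}, Stochastic Process. Appl. \textbf{128} (2018), 3327--3352.

\bibitem{BG} G.~Bonnet and A.~Gusakova, \emph{Concentration inequalities for Poisson $U$-statistics}, preprint, 2024.

\bibitem{Bremaud} P.~Br\'emaud, \emph{Point processes and queues: martingale dynamics}, Springer, 1981.

\bibitem{CH} S.~Chatterjee and M.~Harel, \emph{Localization in random geometric graphs with too many edges}, Ann. Probab. \textbf{48} (2020), 574--621.

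\bibitem{CHMS} A.~Cohen Antonir, M.~Harel, F.~Mousset and W.~Samotij, \emph{Upper tails for irregular graphs beyond the mean-field regime}, preprint, arXiv:2606.14564.

\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large deviations techniques and applications}, 2nd ed., Springer, 1998.

\bibitem{Gardner} R.~J. Gardner, \emph{The Brunn--Minkowski inequality}, Bull. Amer. Math. Soc. \textbf{39} (2002), 355--405.

\bibitem{HMS} M.~Harel, F.~Mousset and W.~Samotij, \emph{Upper tails via high moments and entropic stability}, Duke Math. J. \textbf{171} (2022), 2089--2192.

\bibitem{HO} C.~Hirsch and T.~Owada, \emph{Large deviation principle for geometric and topological functionals and associated point processes}, Ann. Appl. Probab. \textbf{33} (2023), 4008--4043.

\bibitem{Janson} S.~Janson, \emph{Large deviations for sums of partly dependent random variables}, Random Structures Algorithms \textbf{24} (2004), 234--248.

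\bibitem{JR} S.~Janson and A.~Ruci\'nski, \emph{The infamous upper tail}, Random Structures Algorithms \textbf{20} (2002), 317--342.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson process}, Cambridge University Press, 2018.

\bibitem{Nagaev} A.~V. Nagaev, \emph{Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold. I}, Theory Probab. Appl. \textbf{14} (1969), 51--64.

\bibitem{Penrose} M.~Penrose, \emph{Random geometric graphs}, Oxford University Press, 2003.

\bibitem{Puhalskii} A.~Puhalskii, \emph{The method of stochastic exponentials for large deviations}, Stochastic Process. Appl. \textbf{54} (1994), 45--70.

\bibitem{Rao} R.~Ranga Rao, \emph{Relations between weak and uniform convergence of measures with applications}, Ann. Math. Statist. \textbf{33} (1962), 659--680.

\bibitem{ST} M.~Schulte and C.~Th\"ale, \emph{Moderate deviations on Poisson chaos}, J. Funct. Anal. \textbf{286} (2024), 110363.

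\bibitem{Wu} L.~Wu, \emph{A new modified logarithmic Sobolev inequality for Poisson point processes and several applications}, Probab. Theory Related Fields \textbf{118} (2000), 427--438.

\end{thebibliography}
\end{document}
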